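\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spec}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Riemann derivatives of nonmeasurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical theorems on Riemann derivatives of higher order assume that the function is measurable. We determine what happens without this assumption. Suppose that a fixed difference $\sum_j a_jf(x+b_jh)$, of order $n$, of an arbitrary function $f$ tends to zero with $h$ at each point of a measurable set $E$. Then, near almost every point of $E$, the function $f$ is a generalized polynomial plus a function that is continuous a.e.\ on $E$. If the difference is $O(h^n)$, the second summand is $n$ times Peano differentiable a.e.\ on $E$. It follows that a Schwarz derivative, or a Riemann derivative of any order, that exists everywhere is of Baire class one, whatever the function. This carries theorems of Preiss, Larson, and Uher from the first symmetric difference to all orders. With irrational nodes, a generalized Riemann derivative can exist everywhere and be nonmeasurable.
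\end{abstract}
\maketitle

\noindent
Let $b_0=0,b_1,\ldots,b_m$ be distinct real numbers, with $m\geq1$, and let $a_0,a_1,\ldots,a_m$ be real numbers of which only $a_0$ is allowed to vanish. For a function $f:\R\to\R$, the expression
\[
D_hf(x)=\sum_{j=0}^m a_jf(x+b_jh)
\]
is a \emph{difference} with \emph{nodes} $b_j$. Its \emph{order} $n$ is the least $l\geq0$ for which the moment $\mu_l=\sum_ja_jb_j^l$ is nonzero. Throughout the paper $D$ is a fixed difference of order $n\geq1$, scaled so that $\mu_n=n!$. The two-sided limit
\[
Df(x)=\lim_{h\to0}D_hf(x)/h^n,
\]
when it exists and is finite, is a \emph{generalized Riemann derivative} of $f$ at $x$. With the notation $\Delta_hf(x)=f(x+h)-f(x)$, the differences $\Delta_h^nf(x)$ and $\Delta_h^nf(x-nh/2)$ give the forward and the symmetric Riemann derivatives. Both have rational nodes. The second symmetric Riemann derivative is the \emph{Schwarz derivative}. The function $f$ is $n$ times \emph{Peano differentiable} at $x$ if $f(x+h)=P(h)+o(h^n)$ for some polynomial $P$.

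For a \emph{measurable} function $f$, the effect of such a difference is well understood. If $D_hf(x)\to0$ at each point of a set $E$, then $f$ is continuous a.e.\ on $E$; this is due to Stein and Zygmund \cite{SZ}. If $D_hf(x)=O(h^n)$ at each point of $E$, then $f$ is $n$ times Peano differentiable a.e.\ on $E$; this is due to Marcinkiewicz and Zygmund \cite{MZ} for the Riemann differences, and to Ash \cite{As} in general.

For the first symmetric difference, measurability of $f$ turned out to be superfluous. Belna \cite{Be} and Uher \cite{Uh} proved the two statements for arbitrary $f$ and measurable $E$, and Larson \cite{La} proved that the symmetric derivative of an arbitrary function is of Baire class one. In higher order measurability cannot simply be dropped, since a discontinuous additive function has zero Schwarz derivative. Are algebraic examples of this kind the only obstruction? And must the Schwarz derivative of an arbitrary function be of Baire class one, or at least measurable? To our knowledge both questions have remained open. We answer them for all differences.

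\medskip
A \emph{generalized polynomial} of degree less than $N$ is a function
\begin{equation}\label{eqp}
p(x)=\sum_{d=0}^{N-1}B_d(x,\ldots,x),
\end{equation}
where $B_0$ is a constant and $B_d:\R^d\to\R$ is symmetric and additive in each variable. The main result, proved in Section~\ref{S3}, is the following.

\begin{theorem}[The Structure Theorem]\label{T1}
Let $f:\R\to\R$ be any function, let $E$ be a measurable set, and suppose that $\lim_{h\to0}D_hf(x)=0$ for every $x\in E$. Then there is an open set $U$, containing almost all of $E$, such that on each component $J$ of $U$
\[
f=p_J+g_J,
\]
where $p_J$ is a generalized polynomial and $g_J$ is locally bounded on $J$ and continuous at almost every point of $E\cap J$. In addition:
\begin{enumerate}
\item[(i)] if the nodes are rational, then each $p_J$ can be taken of degree less than $n$, and then $D_hp_J\equiv0$;
\item[(ii)] if $E$ is open, then $E\setminus U$ is countable.
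\end{enumerate}
\end{theorem}

The next two theorems, proved in Section~\ref{S4}, refer to this decomposition. They are the Marcinkiewicz--Zygmund--Ash theorem for arbitrary functions, and the analogue of Larson's theorem for finite derivatives of arbitrary order.

\begin{theorem}\label{T2}
Let $f:\R\to\R$ be any function, let $E$ be a measurable set, and suppose that $D_hf(x)=O(h^n)$, as $h\to0$, for every $x\in E$. Then each $g_J$ is $n$ times Peano differentiable a.e.\ on $E\cap J$, and each $Dp_J$ exists everywhere and is a generalized polynomial. In particular, $Df$ exists a.e.\ on $E$.
\end{theorem}

\begin{theorem}\label{T3}
Let $f:\R\to\R$ be any function for which $Df$ exists everywhere. If the nodes are rational, then $Df$ is of Baire class one. For arbitrary nodes, $Df$ is a generalized polynomial plus a function of Baire class one on each $J$, and $Df$ is either of Baire class one or nonmeasurable.
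\end{theorem}

When $f$ is locally bounded, the $p_J$ are ordinary polynomials. So in the theorems of \cite{As,MZ,SZ}, for measurable $E$, local boundedness of $f$ can replace its measurability. Here are two further consequences. The first concerns the \emph{symmetric} functions, which Auerbach \cite{Au} and Neugebauer \cite{Ne} showed to be of Baire class one when they are bounded or measurable, respectively.

\begin{corollary}\label{C1}
If $f(x+h)-2f(x)+f(x-h)\to0$, as $h\to0$, for every real $x$, then $f$ is the sum of an additive function and a function of Baire class one.
\end{corollary}

The second identifies the first order differences for which the theorems of Belna and Uher hold without change.

\begin{corollary}\label{C2}
For $n=1$, the following statements are equivalent, and they are true when the nodes are rational.
\begin{enumerate}
\item[(i)] The only additive function $\alpha$ with $\sum_ja_j\alpha(b_jh)\equiv0$ is $\alpha=0$.
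\item[(ii)] Every $f$ with $D_hf(x)\to0$ on a measurable set $E$ is continuous a.e.\ on $E$.
\item[(iii)] Every $f$ with $D_hf(x)=O(h)$ on a measurable set $E$ is differentiable a.e.\ on~$E$.
\end{enumerate}
\end{corollary}

The following examples show the limits of these results. By the first, the second alternative in Theorem~\ref{T3} does occur, already for three terms and order one.

\begin{example}\label{E1}
Let $u=2+\sqrt3$, and let $\sigma$ be the conjugation of the field $K=\Q(\sqrt3)$, so that $\sigma(u)=1/u$. The difference
\[
D_hf(x)=\frac{uf(x+uh)-(1+u)f(x+h)+f(x+h/u)}{6+2\sqrt3}
\]
has $\mu_0=0$ and $\mu_1=1$, and also $\sum_ja_j\sigma(b_j)=\sum_ja_jb_j\sigma(b_j)=0$. Using a basis of $\R$ over $K$, choose a nonzero additive function $\alpha$ with $\alpha(cx)=\sigma(c)\alpha(x)$ for all $c\in K$. It is not linear, so it is not measurable. For $f(x)=x\alpha(x)$ and $b\in K$,
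\[
f(x+bh)=x\alpha(x)+bh\alpha(x)+\sigma(b)x\alpha(h)+b\sigma(b)h\alpha(h).
\]
Hence $D_hf(x)=h\alpha(x)$, and $Df=\alpha$ everywhere.
\end{example}

\begin{example}\label{E2}
Let $f$ be zero on $(-\infty,0]$ and equal to a discontinuous additive function on $(0,\infty)$. Its second forward Riemann derivative vanishes everywhere. Thus, in Theorem~\ref{T1}(ii), the set $E\setminus U$ may be nonempty and $p_J$ may depend on $J$.
\end{example}

\begin{example}\label{E3}
The hypothesis $D_hf(x)\to0$ cannot be weakened to $D_hf(x)=O(1)$. Let $f(x)$ be the number of nonzero coordinates of $x$ in a Hamel basis. Then $|f(x+ih)-f(h)|\leq f(x)$ for all nonzero integers $i$, so $|f(x+h)-f(x-h)|\leq2f(x)$. For fixed $x$ and $N\geq1$, the same inequality gives $\Delta_h^Nf(x)=\pm f(h)+O(1)$, which is unbounded as $h\to0$. So on no interval is $f$ a generalized polynomial plus a bounded function.
\end{example}

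\begin{example}\label{E4}
The set $E$ has to be measurable; compare \cite{Be}. If $E$ is a proper subgroup of $\R$ of full outer measure, then its characteristic function $f$ satisfies $f(x+h)=f(x-h)$ for all $x\in E$ and all $h$. Yet $f$ is bounded and nowhere continuous.
\end{example}

\subsection*{Generalized polynomials}
We use the following standard facts. The first two are in \cite[Chapter~15]{Ku}, and the third is Whitney's theorem for bounded functions \cite{Wh}.
\begin{enumerate}
\item[(P1)] If $p(x)=B_d(x,\ldots,x)$, then $\Delta_{h_1}\cdots\Delta_{h_d}p=d!\,B_d(h_1,\ldots,h_d)$. In particular, $B_d$ is determined by its diagonal, and $\Delta_h^N$ annihilates the generalized polynomials of degree less than $N$.
\item[(P2)] A generalized polynomial that is bounded on a measurable set of positive measure is an ordinary polynomial. In particular, it is zero if it vanishes on such a set.
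\item[(P3)] If $g$ is bounded on a compact interval $I$, and $|\Delta_k^Ng(y)|\leq\eta$ whenever $y$ and $y+Nk$ belong to $I$, then $|g-P|\leq C_N\eta$ on $I$ for an ordinary polynomial $P$ of degree less than $N$. The constant $C_N$ depends only on $N$.
\end{enumerate}

\subsection*{An outline of the proof}
The set $E$ is a countable union of sets $A$ on which $D_hf(x)$ is uniformly small. For measurable $f$, the density theorem supplies parallelograms $x$, $x+u$, $x+v$, $x+u+v$ in such a set, and these allow the terms of the difference to be eliminated one by one. For arbitrary $f$ there may be no parallelograms: under the continuum hypothesis, the nonzero reals are a countable union of rationally independent sets \cite{EK}.

We therefore combine two kinds of information. At a center in $A$, which we can prescribe only approximately, all steps $h$ below a fixed bound are allowed. At a center in $E$, which we can prescribe exactly, only extremely small steps are allowed. Section~\ref{S1} treats the approximation errors as formal infinitesimals of several levels, and shows that some $\Delta_k^Nf(y)$ is a finite linear combination of differences of the two kinds. The reason is that dilating the infinitesimals level by level would turn one obstruction into exponentially many, while a determinant argument permits only polynomially many. Section~\ref{S2} replaces the infinitesimals by real numbers. Sections~\ref{S3} and~\ref{S4} deduce the theorems from the resulting bound on $\Delta_k^Nf$.

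\subsection*{The context}
The study of the first symmetric difference of an arbitrary function goes back to Charzy\'nski \cite{Ch} and to a problem of Hausdorff \cite{Ha}. Pesin and Preiss showed that symmetrically continuous functions are measurable; see \cite{Pr}. The theorems of Belna, Larson, and Uher quoted above came next. The proofs in this theory use chains of reflections, and Thomson's book \cite{Th} gives a full account of them. Theorem~\ref{TE} below takes the place of those chains for a general difference. In higher order, Simon and Volkmann \cite{SV} characterized the generalized polynomials, among all functions, by the vanishing of the Dinghas derivative. That hypothesis controls the differences over all short intervals containing a point, whereas a Riemann derivative involves only a one-parameter family of them.

Much recent work compares Riemann and Peano derivatives at a single point; see \cite{ACC,CF,Fe,FF}. From Ash, Catoiu, and Chin \cite{ACC} and from Catoiu and Fejzi\'c \cite{CF} we take the technique of encoding differences in a group algebra and of writing one difference as a linear combination of shifts and dilates of others. Lemma~\ref{LS} is an adaptation of the stability arguments of Hyers \cite{Hy} and Skof \cite{Sk}.

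\section{The elimination lemma}\label{S1}

This section is purely algebraic. Fix an integer $L\geq1$ such that
\begin{equation}\label{eqL}
2^L>m2^m(L+1)^{m-1}.
\end{equation}
Define real vector spaces $V_0\subset V_1\subset\cdots\subset V_L=V$ as follows. The space $V_0=W_0$ has a single basis vector $e$. For $1\leq l\leq L$, let $W_l$ have a basis of new symbols $\xi_{l,u}$, one for each $u\in V_{l-1}$, and put $V_l=V_{l-1}\oplus W_l$. We call $l$ the \emph{level} of $\xi_{l,u}$. Later, $\xi_{l,u}$ will be the small correction that moves the point $u$ into the set $A$.

Let $\R[V]$ be the group algebra of the additive group $V$. It has the basis $t^v$, for $v\in V$, and the multiplication $t^ut^v=t^{u+v}$. For $v,w\in V$, put
\[
R(v,w)=\sum_{j=0}^ma_jt^{v+b_jw}.
\]

\begin{definition}\label{D1}
A pair $(v,w)\in V\times V$ is \emph{admissible} if, for some $l$ with $1\leq l\leq L$, either
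\begin{enumerate}
\item[(I)] $v=u+\xi_{l,u}$ for some $u\in V_{l-1}$, and $w$ is arbitrary; or
\item[(II)] $v\in V_{l-1}$ and $w\in W_l\oplus\cdots\oplus W_L$.
\end{enumerate}
\end{definition}

\begin{theorem}[The elimination lemma]\label{TE}
There are an integer $N>n$, finitely many admissible pairs $(v_\nu,w_\nu)$, and real numbers $c_\nu$, such that
\begin{equation}\label{eqE}
(t^e-1)^N=\sum_\nu c_\nu R(v_\nu,w_\nu).
\end{equation}
\end{theorem}

\begin{proof}
Admissibility is unchanged when $w$ is multiplied by a nonzero scalar, so we may assume that $b_1=1$. Let $\mathcal R$ be the linear span of the $R(v,w)$ over all admissible pairs, and let $M$ be the vector space $\R[V]/\mathcal R$. Define $F:V\to M$ by $F(v)=t^v+\mathcal R$. Then
\begin{equation}\label{eqF}
\sum_{j=0}^ma_jF(v+b_jw)=0\qquad\text{for all admissible }(v,w).
\end{equation}
The algebra $\R[V]$ acts on the functions $G:V\to M$ by $(t^uG)(v)=G(v+u)$. Write $\Ann G$ for the ideal of elements that annihilate $G$. It suffices to show that a power of $t^e-1$ belongs to $\Ann F$. Indeed, all higher powers then belong to it too, and evaluating $(t^e-1)^NF=0$ at $v=0$ gives \eqref{eqE}.

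Suppose that no power does. Then some prime ideal $\mathfrak p$ contains $\Ann F$ but not $t^e-1$. Let $\Omega$ be the field of fractions of $\R[V]/\mathfrak p$, and let $X=\Hom(V,\Omega^\times)$ be the group of characters of $V$ with values in $\Omega$. We write $X$ additively. It is a real vector space under the operations
\[
(\theta+\theta')(v)=\theta(v)\theta'(v),\qquad(c\theta)(v)=\theta(cv),
\]
and its zero is the trivial character. We identify $\theta\in X$ with $(\theta_0,\ldots,\theta_L)$, where $\theta_l$ is its restriction to $W_l$. Each character extends to an $\R$-algebra homomorphism $\R[V]\to\Omega$, and we put
\[
\spec G=\{\theta\in X:\theta\text{ vanishes on }\Ann G\}.
\]
Two properties follow from the definition.
\begin{enumerate}
\item[(a)] If $G$ is a linear combination of $G_1,\ldots,G_s$, then $\spec G\subset\bigcup_i\spec G_i$. This is because the product of the ideals $\Ann G_i$ lies in $\Ann G$.
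\item[(b)] If $T$ is a linear automorphism of $V$, then $\theta\in\spec(G\circ T)$ if and only if $\theta\circ T^{-1}\in\spec G$.
\end{enumerate}
The set
\[
S=\{\theta\in\spec F:\theta_0\neq0\}
\]
is nonempty, since it contains the character $v\mapsto t^v+\mathfrak p$. We reach a contradiction in five steps. Two of them use Dedekind's lemma, that distinct characters of a group are linearly independent over $\Omega$.

\smallskip
\emph{Step 1. For each $\theta\in S$ there is a nonzero $\gamma\in\Omega^m$ such that}
\begin{equation}\label{eqG}
\sum_{j=1}^m\gamma_j\,\theta(u/b_j)\,\theta(\xi_{l,u}/b_j)=0\qquad(1\leq l\leq L,\ u\in V_{l-1}).
\end{equation}
Put $F_j(w)=a_jF(b_jw)$ for $j\geq1$. Let $x_1,\ldots,x_m$ be any vectors of the form $u+\xi_{l,u}$. By \eqref{eqF} for pairs of type (I), each of the $m$ functions $\sum_{j=1}^mt^{x_i/b_j}F_j$ is constant. Let $\Gamma=\det(t^{x_i/b_j})\in\R[V]$. By Cramer's rule, the function $\Gamma F_1=a_1\Gamma F$ is constant, so $(t^v-1)\Gamma\in\Ann F$ for every $v$. Choosing $v$ with $\theta(v)\neq1$, we get $\det(\theta(x_i/b_j))=0$. Hence the vectors $(\theta(x/b_j))_{j=1}^m$, for all $x=u+\xi_{l,u}$, lie in one hyperplane of $\Omega^m$. This is \eqref{eqG}.

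\smallskip
\emph{Step 2. If $\theta\in S$, then $\theta_l\neq0$ for every $l$.}
Suppose that $\theta_l=0$ for some $l\geq1$. Then \eqref{eqG}, for $u\in V_0$, is a nontrivial linear relation among the characters $b_j^{-1}\theta_0$ of $V_0$. These are distinct because $\theta_0\neq0$, which contradicts Dedekind's lemma.

\smallskip
\emph{Step 3. At most $m2^m$ elements of $S$ have a given last coordinate $\psi$.}
Suppose that there are more, and choose a vector $\gamma$ for each. By the pigeonhole principle, there are a set $I\subset\{1,\ldots,m\}$, of some size $s\geq1$, and $s$ distinct such elements whose vectors $\gamma^{(1)},\ldots,\gamma^{(s)}$ all have support exactly $I$. The restrictions $\chi_1,\ldots,\chi_s$ of these elements to $V_{L-1}$ are distinct. For every $u\in V_{L-1}$, equation \eqref{eqG} with $l=L$ says that the $s\times s$ matrix
\[
\bigl(\gamma_j^{(i)}\chi_i(u/b_j)\bigr)_{1\leq i\leq s,\ j\in I}
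\]
annihilates the nonzero vector $(\psi(\xi_{L,u}/b_j))_{j\in I}$. Expanding its determinant, we find
\begin{equation}\label{eqD}
\sum_\pi\pm\Bigl(\prod_{j\in I}\gamma_j^{(\pi(j))}\Bigr)\chi_\pi(u)=0,\qquad\text{where }\chi_\pi=\sum_{j\in I}b_j^{-1}\chi_{\pi(j)},
\end{equation}
and $\pi$ runs over the bijections from $I$ to $\{1,\ldots,s\}$. Choose a real linear functional $\lambda$ on $\Hom(V_{L-1},\Omega^\times)$ that takes distinct values at $\chi_1,\ldots,\chi_s$. The numbers $b_j^{-1}$ are also distinct. By the rearrangement inequality, exactly one $\pi$ maximizes $\lambda(\chi_\pi)=\sum_jb_j^{-1}\lambda(\chi_{\pi(j)})$. Its character $\chi_\pi$ occurs only once in \eqref{eqD}, and with a nonzero coefficient. This again contradicts Dedekind's lemma.

\smallskip
\emph{Step 4. For each $\theta\in S$ and each $l$ with $1\leq l\leq L$, there is a $j\geq2$ such that}
\begin{equation}\label{eqM}
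(\theta_0,\ldots,\theta_{l-1},\,b_j^{-1}\theta_l,\ldots,b_j^{-1}\theta_L)\in S.
\end{equation}
Let $T_j$ be the linear map that is the identity on $V_{l-1}$ and multiplication by $b_j$ on $W_l\oplus\cdots\oplus W_L$. By \eqref{eqF} for pairs of type (II), $\sum_{j=0}^ma_jF\circ T_j=0$. Since $F\circ T_1=F$ and $a_1\neq0$, property (a) gives $\theta\in\spec(F\circ T_j)$ for some $j\neq1$. The function $F\circ T_0$ is annihilated by $t^w-1$ for all $w\in W_l$, so $j=0$ would force $\theta_l=0$, against Step~2. Hence $j\geq2$, and property (b) gives \eqref{eqM}.

\smallskip
\emph{Step 5. Counting.}
Start from one $\theta\in S$. For $l=1,\ldots,L$ in turn, either keep the current element or replace it by one supplied by Step~4 for this $l$. This gives $2^L$ outcomes in $S$. Two runs that first differ at stage $l$ have different $l$-th coordinates after that stage, by Step~2 and since $b_j\neq1$. Later stages do not change this coordinate, so the outcomes are distinct. Their last coordinates have the form $b_2^{-k_2}\cdots b_m^{-k_m}\theta_L$, with $0\leq k_j\leq L$, and so take at most $(L+1)^{m-1}$ values. Step~3 now gives $2^L\leq m2^m(L+1)^{m-1}$, contrary to \eqref{eqL}.
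\end{proof}

For the rest of the paper, $N$ and the identity \eqref{eqE} are fixed. They depend only on $D$.

\section{The density lemma}\label{S2}

In this section $f$ and $E$ are as in Theorem~\ref{T1}, and $A$ is any subset of $E$, measurable or not. Put
\[
\omega(r)=\sup\{|D_hf(x)|:x\in A,\ |h|\leq r\}.
\]
Take a measurable hull of $A$ inside $E$, and let $H$ be the set of those of its points at which it has density one. Then:
\begin{itemize}
\item $H\subset E$, and $A\setminus H$ is a null set;
\item every point of $H$ is a density point of $H$;
\item every measurable set that meets $H$ in positive measure meets $A$.
\end{itemize}

\begin{lemma}\label{LR}
There are a finite set $\Lambda\subset\R$ and a constant $C$, depending only on $D$, such that $|\Delta_k^Nf(y)|\leq C\omega(C|k|)$ whenever $y+\lambda k\in H$ for all $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Assign to each pair in \eqref{eqE} a type and a level $l$, as in Definition~\ref{D1}. Let $\Xi$ be the smallest set of symbols that contains all $\xi_{l,u}$ occurring in the $v_\nu$ and $w_\nu$ and, together with any $\xi_{l,u}$, all symbols occurring in $u$. The latter have level less than $l$, so $\Xi$ is finite. List it as $\xi^1,\ldots,\xi^q$, in order of nondecreasing level. Let $Z$ be the finite set consisting of $0$, the $v_\nu$ of type (II), and all $u$ such that some $\xi_{l,u}$ belongs to $\Xi$. Let $\Lambda$ be the set of $e$-coordinates of the vectors in $Z$. Take $C$ larger than $\sum_\nu|c_\nu|$ and larger than the absolute values of the $e$-coordinates of all $w_\nu$.

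Let $y$ and $k$ be as in the statement. We may assume that $k\neq0$. Fix $\varepsilon>0$. For each $z\in E$, choose $\delta(z)>0$ such that $|D_hf(z)|\leq\varepsilon$ for $|h|<\delta(z)$. The value $h=0$ causes no difficulty, since $\mu_0=0$.

We shall choose real numbers $s_1,\ldots,s_q$ in turn. Let $\varphi_i:V\to\R$ be the linear map that sends $e$ to $k$, sends $\xi^1,\ldots,\xi^i$ to $s_1,\ldots,s_i$, and sends all other basis vectors to $0$. We require that:
\begin{enumerate}
\item[(a)] $y+\varphi_i(v)\in H$ for all $v\in Z$;
\item[(b)] $y+\varphi_i(u+\xi_{l,u})\in A$ whenever $\xi_{l,u}$ is one of $\xi^1,\ldots,\xi^i$;
\item[(c)] $|\varphi_i(w_\nu)|<C|k|$ for the pairs of type (I);
\item[(d)] $|\varphi_i(w_\nu)|<\delta(y+\varphi_i(v_\nu))$ for the pairs of type (II).
\end{enumerate}
These hold for $i=0$, by the choice of $\Lambda$ and $C$, and because $\varphi_0(w_\nu)=0$ for type~(II).

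Suppose that they hold for some $i<q$, let $\xi^{i+1}=\xi_{l,u}$, and regard $s=s_{i+1}$ as a variable. Every point of $H$ is a density point, so the set of $s$ for which (a) holds for $i+1$ is measurable and has density one at $0$. Condition (c) persists for all small $s$. So does (d), provided that (a) holds. Indeed, for a pair of level greater than $l$ we still have $\varphi_{i+1}(w_\nu)=0$, and for a pair of level at most $l$ we have $\varphi_{i+1}(v_\nu)=\varphi_i(v_\nu)$, so the right side of (d) does not change. The earlier instances of (b) do not involve $s$. The new instance reads $z+s\in A$, where $z=y+\varphi_i(u)$ belongs to $H$ by (a). The points $z+s$ for which (a), (c), and (d) hold include a measurable set of density one at $z$. This set meets $H$ in positive measure, hence it meets $A$. This completes the induction.

Now apply to \eqref{eqE} the linear map $\R[V]\to\R$ that sends $t^v$ to $f(y+\varphi_q(v))$. The result is
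\[
\Delta_k^Nf(y)=\sum_\nu c_\nu D_{\varphi_q(w_\nu)}f\bigl(y+\varphi_q(v_\nu)\bigr).
\]
By (b) and (c), the differences of type (I) are at most $\omega(C|k|)$ in absolute value. By (a) and (d), those of type (II) are at most $\varepsilon$. Letting $\varepsilon\to0$ gives the lemma.
\end{proof}

One more use of the difference removes the restriction on $y$ and $k$.

\begin{theorem}[The density lemma]\label{TD}
There is a constant $C$, depending only on $D$, with the following property. For every $x_0\in H$ and all sufficiently small $r>0$,
\[
|\Delta_k^Nf(y)|\leq C\omega(Cr)\qquad\text{whenever }|y-x_0|\leq r\text{ and }|k|\leq2r.
\]
\end{theorem}

\begin{proof}
Put $\beta_j=b_j/b_1$ and $I_r=[x_0-r,x_0+r]$. Given $y$ and $k$ as above, call $x\in I_r$ \emph{good} if
\[
x+\beta_j(y-x)+\lambda\beta_jk\in H\qquad\text{for all }2\leq j\leq m\text{ and }\lambda\in\Lambda.
\]
Each of these points is an affine function of $x$ with the nonzero slope $1-\beta_j$, and it lies within a constant multiple of $r$ from $x_0$. Since $x_0$ is a density point of $H$, the set of $x\in I_r$ that are not good has measure $o(r)$, uniformly in $y$ and $k$. For small $r$, the good points therefore meet $H$ in positive measure, and one of them, $x$, belongs to $A$.

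Let $h_i=(y+ik-x)/b_1$ for $0\leq i\leq N$, so that $|h_i|\leq(2N+2)r/|b_1|$. Then
\[
\sum_{i=0}^N(-1)^{N-i}\binom Ni D_{h_i}f(x)=a_1\Delta_k^Nf(y)+\sum_{j=2}^ma_j\Delta_{\beta_jk}^Nf\bigl(x+\beta_j(y-x)\bigr).
\]
For a suitable $C$, the left side is at most $C\omega(Cr)$ in absolute value, because $x\in A$. The same is true of the last sum, by Lemma~\ref{LR}. Since $a_1\neq0$, the theorem follows.
\end{proof}

\section{The proof of the Structure Theorem}\label{S3}

Two lemmas on generalized polynomials are needed. The first produces $p_J$, and the second restricts its form.

\begin{lemma}\label{LS}
If $\Delta_k^Nf(y)$ is bounded for $(y,k)$ near $(x_0,0)$, then $f-p$ is bounded near $x_0$ for some generalized polynomial $p$ of degree less than $N$.
\end{lemma}

\begin{proof}
We may take $x_0=0$. Let $\tau^h$ denote translation by $h$. For $I\subset\{1,\ldots,N\}$, put $h_I=\sum_{i\in I}h_i$ and $k_I=-\sum_{i\in I}h_i/i$. The product
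\[
\prod_{i=1}^N\bigl(1-\tau^{(1-l/i)h_i}\bigr)=\sum_I(-1)^{|I|}\tau^{h_I+lk_I}
\]
vanishes for $l=1,\ldots,N$. Multiplying by $(-1)^{N-l}\binom Nl$ and summing over $0\leq l\leq N$ gives the known identity $\Delta_{h_1}\cdots\Delta_{h_N}=\sum_I(-1)^{|I|}\tau^{h_I}\Delta_{k_I}^N$. So the mixed differences of order $N$ of $f$ are bounded when the base point and the steps are small. It remains to show, by induction on $d$, that if this is true in order $d+1$, then $f-p$ is bounded near $0$ for some $p$ of degree at most $d$. The case $d=0$ is clear.

We first treat one variable. Suppose that $g:[-\rho,\rho]\to\R$ satisfies $|g(u+v)-g(u)-g(v)|\leq\eta$ whenever $u$, $v$, and $u+v$ lie in $[-\rho,\rho]$. Define $\tilde g(i\rho+u)=ig(\rho)+g(u)$, for integers $i$ and $0\leq u<\rho$. Then $|\tilde g-g|\leq\eta$ on $[-\rho,\rho]$. Also $|\tilde g(u+v)-\tilde g(u)-\tilde g(v)|\leq2\eta$ for all real $u$ and $v$. It is enough to check this for $u,v\in[0,\rho)$ with $u+v\geq\rho$, where one compares $g(\rho)$ with $g(u)+g(\rho-u)$, and $g(v)$ with $g(\rho-u)+g(u+v-\rho)$. By Hyers' theorem \cite{Hy}, the limit $\mathcal Hg(x)=\lim_{i\to\infty}2^{-i}\tilde g(2^ix)$ exists, is additive, and is within $2\eta$ of $\tilde g$. Thus $\mathcal H$ is a linear operation, and $|g-\mathcal Hg|\leq3\eta$ on $[-\rho,\rho]$.

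Now let $d\geq1$, and consider the symmetric function $G(h_1,\ldots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}f(0)$ on a small cube $[-\rho,\rho]^d$. Since $\Delta_{u+v}-\Delta_u-\Delta_v=\Delta_u\Delta_v$, it is additive in each variable up to a bounded error. Apply $\mathcal H$ in the variables $h_1,\ldots,h_d$ in turn. After $i$ steps we have a function on $\R^i\times[-\rho,\rho]^{d-i}$ that is additive in the first $i$ variables, by the linearity of $\mathcal H$, and that differs from $G$ by a bounded amount on the cube. It is therefore additive in the next variable up to an error that is bounded on the cube. By rational homogeneity, this error is also bounded for each fixed value of the first $i$ variables, so the next step is possible.

Symmetrizing the final function gives a symmetric $d$-additive $B$ with $G-B$ bounded on the cube. Put $p(x)=B(x,\ldots,x)/d!$. By (P1),
\[
\Delta_{h_1}\cdots\Delta_{h_d}(f-p)(x)=(G-B)(h_1,\ldots,h_d)+\Delta_x\Delta_{h_1}\cdots\Delta_{h_d}f(0).
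\]
This is bounded for small $x$ and $h_i$, and the induction hypothesis applies to $f-p$.
\end{proof}

\begin{lemma}\label{LP}
Let $p$ be a generalized polynomial of degree less than $N$. Suppose that $h\mapsto D_hp(x)$ is bounded near $0$ for each $x$ in a measurable set of positive measure. Then there are generalized polynomials $q_l$ such that
\begin{equation}\label{eqQ}
D_hp(x)=\sum_{l=0}^{N-1}q_l(x)h^l\qquad\text{for all real }x\text{ and }h.
\end{equation}
If the nodes are rational, then $p$ is an ordinary polynomial plus a generalized polynomial $\tilde p$ of degree less than $n$, and $D_h\tilde p\equiv0$.
\end{lemma}

\begin{proof}
Write $p$ as in \eqref{eqp}, and let $x^{[i]}$ stand for $i$ arguments equal to $x$. Then $D_hp(x)=\sum_lQ_l(x,h)$, where
\[
Q_l(x,h)=\sum_{d\geq l}\binom dl\sum_{j=0}^ma_jB_d\bigl(x^{[d-l]},(b_jh)^{[l]}\bigr).
\]
For $x$ in the given set, $h\mapsto D_hp(x)$ is an ordinary polynomial, by (P2). Since $Q_l(x,\rho h)=\rho^lQ_l(x,h)$ for rational $\rho$, comparing the powers of $\rho$ gives $Q_l(x,h)=Q_l(x,1)h^l$. For fixed $h$, both sides are generalized polynomials in $x$. By (P2) they agree for all $x$, which proves \eqref{eqQ} with $q_l(x)=Q_l(x,1)$.

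If the nodes are rational, then $Q_l(x,h)=\mu_l\sum_{d\geq l}\binom dlB_d(x^{[d-l]},h^{[l]})$. Taking $l=n$ and separating the degrees of rational homogeneity in $x$, we get
\[
B_d\bigl(x^{[d-n]},h^{[n]}\bigr)=B_d\bigl(x^{[d-n]},1^{[n]}\bigr)h^n\qquad(d\geq n).
\]
By (P1), applied in $x$ and then in $h$,
\[
B_d(x_1,\ldots,x_{d-n},h_1,\ldots,h_n)=B_d\bigl(x_1,\ldots,x_{d-n},1^{[n]}\bigr)h_1\cdots h_n.
\]
So $B_d$ is $\R$-linear in its last variable and, by symmetry, in all of them. The terms of $p$ of degree at least $n$ are therefore ordinary monomials. The remaining terms are annihilated by $D_h$, since $\mu_l=0$ for $l<n$.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
Let $U_0$ be the open set of points near which $f-p$ is bounded for some generalized polynomial $p$. Let $U$ be the union of those components of $U_0$ that meet $E$ in positive measure. If $f-p$ and $f-p'$ are bounded on overlapping open intervals, then $p-p'$ is an ordinary polynomial, by (P2). By connectedness, if $f-p$ is bounded near one point of a component $J$, then it is locally bounded on $J$.

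For positive integers $s$ and $i$, put
\[
A_{s,i}=\{x\in E:|D_hf(x)|\leq1/s\text{ for }|h|\leq1/i\},
\]
and let $H_{s,i}$ be the set associated with $A_{s,i}$ in Section~\ref{S2}. For each $s$ the sets $A_{s,i}$ cover $E$, so almost every point of $E$ belongs to $E^*=\bigcap_s\bigcup_iH_{s,i}$.

Let $x_0\in E^*$. By Theorem~\ref{TD}, for every $s$ we have $|\Delta_k^Nf(y)|\leq C/s$ for $(y,k)$ near $(x_0,0)$. By Lemma~\ref{LS}, $x_0\in U_0$, with a generalized polynomial of degree less than $N$. It follows that $E\setminus U$ is null. Each component $J$ of $U$ meets $E^*$, so it has a $p_J$ of degree less than $N$ for which $g_J=f-p_J$ is locally bounded on $J$. Since $\Delta_k^Ng_J=\Delta_k^Nf$, (P3) shows that near any $x_0\in E^*\cap J$ the function $g_J$ is within $C_NC/s$ of an ordinary polynomial. Its oscillation at $x_0$ is thus at most $2C_NC/s$ for every $s$, and $g_J$ is continuous at $x_0$.

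\smallskip
(i) For $x\in E\cap J$, the function $h\mapsto D_hp_J(x)=D_hf(x)-D_hg_J(x)$ is bounded near~$0$. So Lemma~\ref{LP} applies to $p_J$, whatever the nodes. If they are rational, we move the ordinary polynomial that it provides into $g_J$.

\smallskip
(ii) Let $E$ be open. Each $A_{1,i}$ has only countably many isolated points, so it suffices to show that every $x_0\in E$ at which some $A_{1,i}$ accumulates belongs to $U_0$. Its component then meets $E$ in an open set, and so $x_0\in U$.

After translating $x$ and rescaling $h$, we may assume that $x_0=0$, that $b_1=1$, and that $|D_hf(x)|\leq1$ for $|h|\leq\delta$ and all $x$ in a set $A$ accumulating at $0$. Since $U$ is dense in $E$, there are a nondegenerate compact interval $I\subset(-\delta/4,\delta/4)$ and a generalized polynomial $p$ such that $g=f-p$ is bounded on $I$. Let $\sigma$ be one third of the length of $I$. Choose distinct $x_1,\ldots,x_m\in A$ with $|x_i/b_j|\leq\sigma/m$ for all $i,j\geq1$, and form the operator
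\[
\Gamma=\det\bigl(\tau^{x_i/b_j}\bigr)=\sum_\pi\pm\tau^{s_\pi},\qquad s_\pi=\sum_{j=1}^m\frac{x_{\pi(j)}}{b_j}\in[-\sigma,\sigma].
\]
With $f_j(h)=a_jf(b_jh)$, the functions $\sum_{j=1}^m\tau^{x_i/b_j}f_j(h)=D_hf(x_i)-a_0f(x_i)$ are bounded on $[-\delta,\delta]$. By Cramer's rule, $\Gamma f$ is bounded on $[-\delta/2,\delta/2]$. The generalized polynomial $\Gamma p=\Gamma f-\Gamma g$ is bounded on the middle third of $I$, so it is an ordinary polynomial. Hence $\Gamma g$ is bounded on $[-\delta/2,\delta/2]$, say by $K$.

By the rearrangement inequality, the largest $s_\pi$ is attained by a single permutation $\pi_0$. For $|y|\leq\delta/4$ we therefore have
\[
|g(y)|\leq K+\sum_{\pi\neq\pi_0}|g(y-s_{\pi_0}+s_\pi)|,
\]
and all arguments on the right lie in $[y-2\sigma,y-\kappa]$, for a fixed $\kappa>0$. Starting from $I$, this extends the boundedness of $g$ to the right, in steps of length $\kappa$, up to $\delta/4$. The smallest $s_\pi$ extends it in the same way to the left, down to $-\delta/4$. Thus $0\in U_0$.
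\end{proof}

We record a simple remark. If $U$ is open, $\R\setminus U$ is countable, and a function $F$ is of Baire class one on each compact subinterval of $U$, then $F$ is of Baire class one on $\R$. Indeed, the sets $\{F>c\}$ and $\{F<c\}$ are then of type $F_\sigma$.

\begin{proof}[Proof of Corollary~\ref{C1}]
Apply Theorem~\ref{T1} with $E=\R$ and $n=2$. Then $\R\setminus U$ is countable, and each $p_J$ can be taken additive. Call two components equivalent if their $p_J$ differ by a linear function. Let $Y$ be the set of points all of whose neighborhoods meet two inequivalent components. It is closed and contained in $\R\setminus U$. Since $U$ is dense, connectedness shows that all components meeting a given open interval disjoint from $Y$ are equivalent.

Suppose that $Y$ is nonempty. Being closed and countable, it has an isolated point $z$. Let the additive functions $\alpha_-$ and $\alpha_+$ represent the components just to the left and just to the right of $z$. Choose a compact interval of small positive $h$ on which $z\pm h\in U$ and $|D_hf(z)|\leq1$. On this interval $\alpha_+(z+h)+\alpha_-(z-h)$ is bounded, so $\alpha_+-\alpha_-$ is linear, by (P2). This contradicts $z\in Y$.

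Hence $Y$ is empty, and one additive function $\alpha$ serves for all components. The function $g=f-\alpha$ is locally bounded and a.e.\ continuous on $U$, and it has the same second differences as $f$. Thus $g(x)=\lim_{r\to0}\frac1{2r}\int_{x-r}^{x+r}g$ for all $x\in U$. By the remark, $g$ is of Baire class one.
\end{proof}

\section{The proofs of the differentiation theorems}\label{S4}

We use one classical result, due to Denjoy \cite{De} and to Marcinkiewicz and Zygmund \cite{MZ}; see also \cite[Chapter~XI, \S4]{Zy} and \cite{FW}. \emph{Let $G$ be a measurable function. Suppose that at each point $x$ of a measurable set there is a polynomial $T_x$, of degree less than $n$, with $G(x+h)=T_x(h)+O(h^n)$. Then $G$ is $n$ times Peano differentiable at almost every point of that set.}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix a component $J$ of $U$, and write $p=p_J$ and $g=g_J$. As we saw in the proof of Theorem~\ref{T1}(i), $p$ satisfies \eqref{eqQ}. The sets
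\[
A_i=\{x\in E\cap J:|q_n(x)|\leq i,\text{ and }|D_hf(x)|\leq i|h|^n\text{ for }|h|\leq1/i\}
\]
cover $E\cap J$. Let $H_i$ be the set associated with $A_i$ in Section~\ref{S2}. Almost every point of $E\cap J$ belongs to some $A_i\cap H_i$. Fix such a point $x_0$ and such an $i$, and put $I_r=[x_0-r,x_0+r]$. In what follows $r$ is small, and the implied constants do not depend on $r$.

By Theorem~\ref{TD} and (P3), there are ordinary polynomials $P_r$, of degree less than $N$, with
\begin{equation}\label{eqW}
\sup_{I_r}|g-P_r|=O(r^n).
\end{equation}
Let $b=\max_j|b_j|$. Uniformly for $x\in A_i\cap I_{r/2}$ and $|h|\leq r/(2b)$, we have
\[
\sum_{l=0}^{N-1}\Bigl(q_l(x)+\frac{\mu_l}{l!}P_r^{(l)}(x)\Bigr)h^l=D_hf(x)-D_h(g-P_r)(x)=O(r^n).
\]
The left side is a polynomial in $h$ of degree less than $N$, so its coefficients satisfy
\begin{equation}\label{eqC}
q_l(x)+\frac{\mu_l}{l!}P_r^{(l)}(x)=O(r^{n-l}),\qquad\text{uniformly for }x\in A_i\cap I_{r/2}.
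\end{equation}

First let $l<n$, so that $\mu_l=0$. Taking $x=x_0$ and letting $r\to0$ gives $q_l(x_0)=0$. This holds for almost every $x_0\in E\cap J$, so $q_l\equiv0$ by (P2). Therefore $Dp=q_n$ everywhere, which is the assertion about $p_J$.

Next let $l=n$. Since $|q_n|\leq i$ on $A_i$, \eqref{eqC} gives $P_r^{(n)}=O(1)$ on $A_i\cap I_{r/2}$. For small $r$ this set has outer measure at least $r/2$, so it contains $N$ points at mutual distances at least $r/(4N)$. Lagrange interpolation at these points gives $P_r^{(n)}=O(1)$ on all of $I_r$. Let $T_r$ be the Taylor polynomial of degree $n-1$ of $P_r$ at $x_0$. By Taylor's theorem, \eqref{eqW} remains true with $T_r$ in place of $P_r$.

It follows that $T_r-T_{r/2}=O(r^n)$ on $I_{r/2}$, so the coefficient of $(x-x_0)^l$ in this polynomial is $O(r^{n-l})$. Fix a small $r$. For $l<n$, these bounds along the radii $r,r/2,r/4,\ldots$ form a convergent geometric series. Hence the corresponding polynomials $T_\rho$ converge to a polynomial $T$ of degree less than $n$, and $T_\rho-T=O(\rho^n)$ on $I_\rho$. We conclude that
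\begin{equation}\label{eqB}
g(x)=T(x)+O(|x-x_0|^n)\qquad\text{for all $x$ near $x_0$}.
\end{equation}

The function $g$ need not be measurable off $E$, so we pass to its envelopes
\[
g^*(x)=\lim_{r\to0}\,\sup_{|y-x|<r}g(y),\qquad g_*(x)=\lim_{r\to0}\,\inf_{|y-x|<r}g(y).
\]
They are finite and semicontinuous on $J$. Since \eqref{eqB} places $g$ between two continuous functions near $x_0$, both envelopes satisfy \eqref{eqB} as well. By the result quoted above, both are $n$ times Peano differentiable a.e.\ on $E\cap J$. They coincide wherever $g$ is continuous, which is a.e.\ on $E\cap J$. Almost every point of $E\cap J$ is a limit of other points where they coincide, so their Peano expansions agree a.e.\ on $E\cap J$. As $g_*\leq g\leq g^*$, the function $g$ has the same expansion at these points.

Finally, wherever $g$ has an $n$-th Peano derivative, $Dg$ exists and is equal to it. So $Df=q_n+Dg$ exists a.e.\ on $E\cap J$.
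\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Theorems~\ref{T1} and~\ref{T2} apply with $E=\R$, and $\R\setminus U$ is countable. On a component $J$, the function $g=g_J$ is locally bounded and a.e.\ continuous, hence measurable, and $Dg=Df-Dp_J$ exists at every point. Choose a continuous function $\phi$ on $[0,1]$ with $\int_0^1\phi(s)\,ds=0$ and $\int_0^1s^n\phi(s)\,ds=1$. On a compact subinterval of $J$, and for small $r>0$, put
\[
G_r(x)=\frac1{r^n}\int_0^1D_{rs}g(x)\,\phi(s)\,ds.
\]
The node $b_0=0$ contributes nothing to the integral. Every other node contributes a convolution of $g$ with a compactly supported integrable kernel. So $G_r$ is continuous. Since $G_r\to Dg$ pointwise as $r\to0$, the function $Dg$ is of Baire class one on each compact subinterval of $J$, and hence on $J$.

Thus $Df=Dp_J+Dg_J$ is a generalized polynomial plus a function of Baire class one on $J$. If the nodes are rational, then $Dp_J=0$ by Theorem~\ref{T1}(i). If $Df$ is measurable, then $Dp_J$ is measurable on $J$, and so it is an ordinary polynomial by (P2). In either case $Df$ is of Baire class one on $\R$, by the remark in Section~\ref{S3}.
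\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
For rational nodes, $\sum_ja_j\alpha(b_jh)=\mu_1\alpha(h)=\alpha(h)$, so (i) holds. In general, a nonzero solution $\alpha$ of the equation in (i) is not linear, because $\mu_1=1$. It is then nowhere continuous, while $D_h\alpha\equiv0$. So each of (ii) and (iii) implies~(i).

Assume (i). By Theorems~\ref{T1} and~\ref{T2}, both (ii) and (iii) will follow if every $p_J$ is an ordinary polynomial. By \eqref{eqQ}, it suffices to show that a generalized polynomial $p$ is ordinary whenever $h\mapsto D_hp(x)$ is an ordinary polynomial for every $x$. This property of $p$ is preserved by taking differences and by subtracting ordinary polynomials.

We use induction on the degree $d$ of $p$, the case $d=0$ being trivial. For any $u_1,\ldots,u_{d-1}$, the function $\Delta_{u_1}\cdots\Delta_{u_{d-1}}p$ is a constant plus the additive function $\alpha(x)=d!\,B_d(u_1,\ldots,u_{d-1},x)$. So $\sum_ja_j\alpha(b_jh)$ is additive and is a polynomial in $h$, hence equal to $ch$ for some $c$. Then $\alpha(x)-cx$ solves the equation in (i), which gives $\alpha(x)=cx$. Thus $B_d$ is $\R$-linear in each variable, and the leading term of $p$ is an ordinary monomial. Subtracting it completes the induction.
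\end{proof}

\begin{thebibliography}{ACC}

\bibitem[As]{As} J. M. Ash, \textit{Generalizations of the Riemann derivative}, Trans. Amer. Math. Soc. \textbf{126} (1967), 181--199.

\bibitem[ACC]{ACC} J. M. Ash, S. Catoiu, and W. Chin, \textit{The classification of generalized Riemann derivatives}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3847--3862.

\bibitem[Au]{Au} H. Auerbach, \textit{Sur les d\'eriv\'ees g\'en\'eralis\'ees}, Fund. Math. \textbf{8} (1926), 49--55.

\bibitem[Be]{Be} C. L. Belna, \textit{Symmetric continuity of real functions}, Proc. Amer. Math. Soc. \textbf{87} (1983), 99--102.

\bibitem[CF]{CF} S. Catoiu and H. Fejzi\'c, \textit{A generalization of the GGR conjecture}, arXiv preprint, November 2022.

\bibitem[Ch]{Ch} Z. Charzy\'nski, \textit{Sur les fonctions dont la d\'eriv\'ee sym\'etrique est partout finie}, Fund. Math. \textbf{21} (1933), 214--225.

\bibitem[De]{De} A. Denjoy, \textit{Sur l'int\'egration des coefficients diff\'erentiels d'ordre sup\'erieur}, Fund. Math. \textbf{25} (1935), 273--326.

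\bibitem[EK]{EK} P. Erd\H{o}s and S. Kakutani, \textit{On non-denumerable graphs}, Bull. Amer. Math. Soc. \textbf{49} (1943), 457--461.

\bibitem[Fe]{Fe} H. Fejzi\'c, \textit{The Marcinkiewicz--Zygmund property for Riemann differences with geometric nodes}, arXiv:2507.11463.

\bibitem[FF]{FF} H. Fejzi\'c and C. Freiling, \textit{The MZ-property for three-term differences}, arXiv:2611.01406.

\bibitem[FW]{FW} H. Fejzi\'c and C. E. Weil, \textit{Repairing the proof of a classical differentiation result}, Real Anal. Exchange \textbf{19} (1993/94), 639--643.

\bibitem[Ha]{Ha} F. Hausdorff, \textit{Probl\`eme 62}, Fund. Math. \textbf{25} (1935), 578.

\bibitem[Hy]{Hy} D. H. Hyers, \textit{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem[Ku]{Ku} M. Kuczma, \textit{An Introduction to the Theory of Functional Equations and Inequalities}, 2nd ed., Birkh\"auser, Basel, 2009.

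\bibitem[La]{La} L. Larson, \textit{The symmetric derivative}, Trans. Amer. Math. Soc. \textbf{277} (1983), 589--599.

\bibitem[MZ]{MZ} J. Marcinkiewicz and A. Zygmund, \textit{On the differentiability of functions and summability of trigonometrical series}, Fund. Math. \textbf{26} (1936), 1--43.

\bibitem[Ne]{Ne} C. J. Neugebauer, \textit{Symmetric, continuous, and smooth functions}, Duke Math. J. \textbf{31} (1964), 23--31.

\bibitem[Pr]{Pr} D. Preiss, \textit{A note on symmetrically continuous functions}, \v{C}asopis P\v{e}st. Mat. \textbf{96} (1971), 262--264.

\bibitem[SV]{SV} A. Simon and P. Volkmann, \textit{Eine Charakterisierung von polynomialen Funktionen mittels der Dinghasschen Intervall-Derivierten}, Results Math. \textbf{26} (1994), 382--384.

\bibitem[Sk]{Sk} F. Skof, \textit{Propriet\`a locali e approssimazione di operatori}, Rend. Sem. Mat. Fis. Milano \textbf{53} (1983), 113--129.

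\bibitem[SZ]{SZ} E. M. Stein and A. Zygmund, \textit{On the differentiability of functions}, Studia Math. \textbf{23} (1964), 247--283.

\bibitem[Th]{Th} B. S. Thomson, \textit{Symmetric Properties of Real Functions}, Marcel Dekker, New York, 1994.

\bibitem[Uh]{Uh} J. Uher, \textit{Symmetric semicontinuity implies continuity}, Trans. Amer. Math. Soc. \textbf{293} (1986), 421--429.

\bibitem[Wh]{Wh} H. Whitney, \textit{On bounded functions with bounded $n$th differences}, Proc. Amer. Math. Soc. \textbf{10} (1959), 480--481.

\bibitem[Zy]{Zy} A. Zygmund, \textit{Trigonometric Series}, Vol. II, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
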